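\documentclass[twoside]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\proof{\noindent{\bf Proof {~}}}
\def\done{\hfill$\square$\medskip}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\hP}{\widehat{\mathbf{P}}}
\newcommand{\hE}{\widehat{\mathbf{E}}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Branching processes with arbitrary types:\\ The maximum is determined by the spine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
\begin{quote}\small
Let $W$ be the additive martingale of a branching process with arbitrary types and arbitrary reproduction laws. We determine, up to absolute constants, the expected maximum of $W$ and of its sums over a moving window. The answer involves a single size-biased line of descent. It follows from a comparison theorem which gives all moments of the maximum and, under a doubling condition, its tail. Exact asymptotics are then found for critical processes. For windows of width $j=o(m)$ in $m$ generations, $j\log(m/j)$ is an asymptotic lower bound whenever the initial type is positive recurrent. The bound is attained by every irreducible process with finitely many types. For Bellman-Harris processes the answer is $j\log(U(m)/U(j))+O(j)$, where $U$ is the renewal function. No offspring moment beyond the first is assumed.

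{\scriptsize\tableofcontents}
\end{quote}

\section{Introduction and statement of results}

Consider a branching process in discrete time with types in a standard Borel space. Individuals reproduce independently. Each has a finite ordered family of children, whose size and types have a joint law depending on the type of the parent. The generation may be part of the type, so varying environments are included. We write $|v|$ for the generation of an individual $v$, and $u<v$ if $u$ is a strict ancestor of $v$.

Let $h$ be a positive measurable function of the type, called the \emph{weight}, and let $H(v)$ be the total weight of the children of $v$. Our only standing assumption is that $h$ is \emph{harmonic}: given the type of $v$, the mean of $H(v)$ is $h(v)$. We start with one ancestor, of type $o$ and weight $1$. Then
\[
W_n:=\sum_{|v|=n}h(v),\qquad n\ge0,
\]
is a martingale for the natural filtration $(\cF_n)$ of the process. A star will denote a running maximum, as in $W_n^*=\max_{k\le n}W_k$. For $1\le j\le m$ put
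\[
S_k(j):=\sum_{l=k}^{k+j-1}W_l,\qquad M_m(j):=\max_{0\le k\le m-j}S_k(j).
\]
Our \emph{aim} is to find the size of $W_n^*$ and $M_m(j)$ for all such processes.

Most is known about the critical Galton-Watson process, where $h\equiv1$ and $W_n$ is the population size. Let $\xi$ be its offspring variable. For finite positive variance, Lindvall \cite{Li} showed that $\PP(W^*_\infty>x)\sim1/x$. Weiner \cite{We} found that $\EE W_n^*$ has order $\log n$, and Athreya \cite{At88} proved
\begin{equation}\label{athreya}
\EE W_n^*\sim\log n .
\end{equation}
Borovkov and Vatutin \cite{BV} extended (\ref{athreya}) to stable domains of attraction. The hypotheses were weakened further by Vatutin and Topchii \cite{VT} and by Bondarenko and Topchii \cite{BT}, whose bounds give (\ref{athreya}) if $\EE\,\xi\log^\beta(1+\xi)<\infty$ for all $\beta$. Windows were introduced by Fleischmann, Vatutin and Wachtel \cite{FVW}, which is our starting point. In stable domains of attraction they obtained
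\begin{equation}\label{fvw}
\EE M_m(j)\sim j\log(m/j)\quad\text{as }\ m/j\to\infty .
\end{equation}
For finitely many types, (\ref{athreya}) is known under second moments \cite{At92}. For the supercritical branching random walk, moments and tails of the martingale and its maximum are studied in \cite{IP,AI}.

Each of these results uses the special structure of its model. Why should the same logarithm appear for such different offspring laws, and what replaces it in general? We answer both questions by means of the \emph{spine} $w_0,w_1,\ldots$ of Lyons, Pemantle and Peres \cite{LPP}. (See \cite{BK} for general types and \cite{Iy} for varying environments.) Under its law $\hP$, the individual $w_0$ is the ancestor, and the family of $w_k$ has the reproduction law reweighted by $H(w_k)/h(w_k)$. The child $w_{k+1}$ is picked from this family with probability proportional to its weight. Set
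\[
Y(v):=1+\sum_{u<v}\bigl(H(u)-h(u)\bigr),\qquad Y_k:=Y(w_k).
\]
Thus $Y(v)$ is the total weight of $v$, its siblings, and the siblings of its ancestors. In particular $Y(v)\ge h(v)>0$. Define
\begin{equation}\label{J}
J_n:=1+\sum_{k=1}^n\hE\Bigl(1-\frac{Y^*_{k-1}}{Y^*_k}\Bigr).
\end{equation}
The generations $0,j,2j,\ldots$ form a branching process of the same kind, the \emph{$j$-skeleton}. Let $J_n(j)$ be the quantity (\ref{J}) for this process. The following is our \emph{main result}.

\begin{theorem}[\textbf{Expected maximum}]\label{T1}
There is an absolute constant $c$ such that, for every branching process, every harmonic weight and all $n\ge0$,
\[
c^{-1}J_n\ \le\ \EE W_n^*\ \le\ c\,J_n .
\]
More generally, for $1\le j\le m$ and $n=\lfloor(m-1)/j\rfloor$,
\[
c^{-1}\,j\,J_n(j)\ \le\ \EE M_m(j)\ \le\ c\,j\,J_n(j).
\]
In particular, $\EE\sup_nW_n<\infty$ if and only if $J_\infty<\infty$.
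\end{theorem}

Here are three special cases.

\begin{itemize}
\item For a critical Galton-Watson process, $Y$ is a random walk with nonnegative steps. Its steps are exchangeable, so the $k$th term in (\ref{J}) equals $k^{-1}(1-\hE Y_k^{-1})$. This lies between $\PP(\xi=0)/k$ and $1/k$, and the same bounds hold for every skeleton. The logarithms in (\ref{athreya}) and (\ref{fvw}) are therefore harmonic sums, produced by symmetry.
\item In a varying environment with offspring means $m_k$, take $h=1/(m_1\cdots m_k)$ in generation $k$. Then $Y$ has independent increments $(\hat\xi_k-m_k)/(m_1\cdots m_k)$, where the $\hat\xi_k$ are the size-biased offspring numbers.
\item For a branching random walk, $Y$ is the sequence of partial sums of a perpetuity, as in \cite{AI}.
\end{itemize}

Theorem~\ref{T1} will be derived from a statement about the whole distribution of the maximum. For $x>0$ and $0\le n\le\infty$ let
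\[
\tau_x:=\inf\{k\ge0:Y_k>x\},\qquad
\pi_n(x):=\hE\bigl\{1/Y_{\tau_x};\ \tau_x<n+1\bigr\}.
\]
Call $\Phi:[0,\infty)\to[0,\infty)$ \emph{$K$-moderate} if it is continuous and nondecreasing, $\Phi(0)=0$, and $\Phi(2x)\le K\Phi(x)$. Convexity is not required.

\begin{theorem}[\textbf{Distribution of the maximum}]\label{T2}
For every branching process, every harmonic weight and $0\le n\le\infty$, the following hold.
\begin{enumerate}
\item[\textbf{(a)}] If $\Phi$ is $K$-moderate, then, with $c$ depending only on $K$,
\[
c^{-1}\int_0^\infty\pi_n(x)\,d\Phi(x)\ \le\ \EE\,\Phi(W_n^*)\ \le\ c\int_0^\infty\pi_n(x)\,d\Phi(x).
\]
\item[\textbf{(b)}] If $\pi_n(x)\le D\,\pi_n(2x)$ for all $x>0$, then, with $c$ depending only on $D$,
\[
c^{-1}\pi_n(x)\ \le\ \PP(W_n^*>x)\ \le\ c\,\pi_n(x),\qquad x>0.
\]
\end{enumerate}
\end{theorem}

Some condition is needed in (b): for critical binary splitting $Y_k=k+1$, whereas $W_k$ can reach $2^k$.

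The usual spine argument applies Jensen's inequality to bound quantities such as $\EE W_n\log^+W_n$. These do not determine $\EE W_n^*$. Indeed, they may be infinite already for $n=1$, while always $\EE W_n^*\le n+1$. The main content of Theorem~\ref{T2} lies in functions $\Phi$ of linear or slower growth.

We turn to exact asymptotics. Let $\rho$ be the first time $k\ge1$ at which $w_k$ has type $o$. Let $N(v)$ be the number of strict descendants of $v$ of type $o$ with no individual of type $o$ strictly between them and $v$.

\begin{theorem}[\textbf{Universality of the logarithmic law}]\label{T3}
Suppose that $\hE\rho<\infty$ and that the process dies out with positive probability. Let $j=j_m\ge1$ satisfy $m/j\to\infty$.
\begin{enumerate}
\item[\textbf{(a)}] Without further assumptions,
\[
\liminf_{m\to\infty}\frac{\EE M_m(j)}{j\log(m/j)}\ \ge\ 1 .
\]
\item[\textbf{(b)}] If $h$ is bounded and the laws of $N(v)/h(v)$, indexed by the type of $v$, are uniformly integrable, then $\EE M_m(j)\sim j\log(m/j)$.
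\end{enumerate}
\end{theorem}

All hypotheses hold for every irreducible critical process with finitely many types which can die out, with $h$ the right Perron vector. So the second moments in \cite{At92} are unnecessary, as is the regular variation in (\ref{fvw}). The additional assumption in (b) cannot simply be omitted; see Remark~\ref{R}.

With ages in place of types, positive recurrence can be dropped too.

\begin{theorem}[\textbf{Arbitrary lifetimes}]\label{T4}
Let $Z(t)$ be the population size of a Bellman-Harris process started by one newborn particle, with $\EE\xi=1$ and $p_0:=\PP(\xi=0)>0$. Let the lifetime law $\Gamma$ on $(0,\infty)$ be arbitrary, and put $U(t):=\sum_{r\ge0}\Gamma^{*r}[0,t]$. Then, for real $0<j\le m$,
\begin{gather*}
\Bigl|\,\EE\sup_{0\le s\le m-j}\ \frac1j\int_s^{s+j}Z(u)\,du-\log\frac{U(m)}{U(j)}\,\Bigr|\le c,\\
\Bigl|\,\EE\sup_{0\le s\le m}Z(s)-\log U(m)\Bigr|\le c,
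\end{gather*}
where $c$ depends only on $p_0$.
\end{theorem}

Subsection~\ref{SS.mart} collects martingale inequalities. Subsection~\ref{SS.expl} contains the two main steps towards Theorem~\ref{T2}: the size of the maximum does not depend on the order in which the tree is explored, and individuals with small $Y$ cannot produce a large maximum. Subsections~\ref{SS.walk} and~\ref{SS.coming} treat a general critical age-dependent process, in preparation for Theorems~\ref{T3} and~\ref{T4}. The theorems are proved in Section~\ref{S.proofs}.

\section{Auxiliary tools}

\subsection{Basic properties of nonnegative martingales}\label{SS.mart}

The letter $c$ stands for a positive constant whose value may vary. In this subsection and the next it is absolute, unless a dependence is indicated. For finite nonnegative random variables we write $A\preceq B$ if $\EE\Phi(A)\le c(K)\,\EE\Phi(B)$ for all $K$ and all $K$-moderate $\Phi$.

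The first two lemmas follow the good-$\lambda$ method of Burkholder \cite{Bu}. We include proofs, since nonconvex $\Phi$ are essential for us.

\begin{lemma}[\textbf{From tails to moments}]\label{L.good}
Let $\beta>1$ and $c_0$ be absolute constants. If
\[
\PP(A>\beta\lambda)\le c_0\delta\,\PP(A>\lambda)+c_0\PP(B>\delta\lambda),\qquad\lambda>0,\ 0<\delta\le1,
\]
then $A\preceq B$.
\end{lemma}

\proof
The hypothesis persists when $A$ is replaced by $A\wedge a$, so we may assume that $A$ is bounded. Integration against $d\Phi(\lambda)$ gives
\[
\EE\Phi(A/\beta)\le c_0\delta\,\EE\Phi(A)+c_0\EE\Phi(B/\delta).
\]
The left side is at least $\EE\Phi(A)/c(K)$. Choose $\delta=\delta(K)$ small enough to absorb the first term on the right.\done

\begin{lemma}[\textbf{Square function}]\label{L.square}
Let $X$ be a nonnegative martingale with $X_0=1$ which is a.s.\ eventually constant. Put $d_r:=X_r-X_{r-1}$, $X^*:=\sup_rX_r$ and $s(X):=(1+\sum_rd_r^2)^{1/2}$. Then $s(X)\preceq X^*\preceq s(X)$.
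\end{lemma}

\proof
Write $s=s(X)$ and $s_r=(1+d_1^2+\cdots+d_r^2)^{1/2}$. We check the hypothesis of Lemma~\ref{L.good} in both directions. Since $s,X^*\ge1$, we may assume that $a:=\delta\lambda\ge1$.

The convex function $g(y)=((a-y)^+)^2$ takes values in $[0,a^2]$ for $y\ge0$, and
\[
g(y')-g(y)-g'(y)(y'-y)\ge(y'-y)^2\,\one\{y\vee y'\le a\}.
\]
With $\sigma:=\inf\{r:s_r>\lambda\}$ this yields
\[
\EE\sum_{r>\sigma}d_r^2\,\one\{X_{r-1}\vee X_r\le a\}\le a^2\,\PP(\sigma<\infty).
\]
On $\{s>2\lambda,\ X^*\le a\}$ we have $s_\sigma^2\le2\lambda^2$, so the sum exceeds $2\lambda^2$. Hence
\[
\PP(s>2\lambda)\le\delta^2\,\PP(s>\lambda)+\PP(X^*>\delta\lambda).
\]

For the converse, fix a smooth nondecreasing $g$ which equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. For $y,y'\ge0$,
\[
g(y')-g(y)-g'(y)(y'-y)\le c\,\bigl(1\wedge(y'-y)^2\bigr)\,\one\{y\vee y'>1\}.
\]
The quadratic bound is Taylor's formula. The constant bound holds because $-g'(y)(y'-y)\le yg'(y)\le c$. Apply this inequality to $X/\lambda$ up to the time $\nu:=\inf\{r:X_r>2\lambda\text{ or }s_r>a\}$. Since
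\[
\sum_{r\le\nu}1\wedge(d_r/\lambda)^2\le\delta^2+\one\{s>a\},
\]
optional stopping and Fatou's lemma give
\[
\PP(X^*>2\lambda,\ s\le a)\le c\,\delta^2\,\PP(X^*>\lambda)+c\,\PP(s>a).
\]
Lemma~\ref{L.good} now gives both claims.\done

\begin{lemma}[\textbf{Windows and skeletons}]\label{L.skel}
Let $X_i:=W_{ij}$ and $n=\lfloor(m-1)/j\rfloor$. Then
\[
\tfrac13\,j\,\EE X_n^*\le\EE M_m(j)\le4j\,\EE X_n^* .
\]
\end{lemma}

\proof
Put $A_i:=S_{ij}(j)/j$. A window meets at most two of the blocks $[ij,(i+1)j)$, so $M_m(j)\le2jA_n^*$. Jensen's inequality, applied to each term of $A_i$, gives
\[
\EE(A_i-X_i^*)^+\le\EE(X_{i+1}-X_i^*)^+=\EE(X_{i+1}^*-X_i^*)\le1 .
\]
Therefore $\EE A_n^*\le\EE X_n^*+\EE X_{n+1}^*-1\le2\,\EE X_n^*$.

Conversely, with $A^*_{-1}=X^*_{-1}:=0$,
\[
X_i=\EE\{A_i\mid\cF_{ij}\}\le A_{i-1}^*+\EE\{A_i^*-A_{i-1}^*\mid\cF_{ij}\}.
\]
Hence $\EE X_n^*\le1+\EE X_{n-1}^*\le1+2\,\EE A_{n-1}^*$. Finally, $jA_{n-1}^*\le M_m(j)$ and $j\le\EE M_m(j)$.\done

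\subsection{Explorations of the family tree}\label{SS.expl}

Fix $n<\infty$. An \emph{exploration} maintains a set of individuals, the \emph{front}, which initially consists of the ancestor. At each step, using only what has been revealed so far, we select a member $v$ of the front with $|v|<n$. We reveal its family and replace $v$ by its children. We stop when no such member remains.

The total weight $X_r$ of the front after $r$ steps is a nonnegative martingale with $X_0=1$. Its square function is given by
\[
s(X)^2=1+\sum_{|v|<n}\bigl(H(v)-h(v)\bigr)^2,
\]
\emph{whatever the order of exploration}. In breadth-first order, every generation up to $n$ occurs as a front, and every front is contained in two successive generations. For this order, therefore,
\begin{equation}\label{bfs}
W_n^*\le X^*\le2W_n^* .
\end{equation}

The use of two opposite depth-first orders in the next proof is borrowed from the study of single-type trees in \cite{ADJ}.

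\begin{lemma}[\textbf{Maximum over all ancestral lines}]\label{L.dfs}
Let $\overline Y_n:=\max_{|v|\le n}Y(v)$. Then $\overline Y_n\preceq W_n^*$.
\end{lemma}

\proof
Let $X'$ and $X''$ belong to the depth-first explorations from left to right and from right to left. Consider the first of these just after the parent of $v$ has been replaced. The front then contains $v$, all siblings of $v$, and all right siblings of ancestors of $v$. At the corresponding moment of the second exploration, the front contains all left siblings of ancestors of $v$. Thus
\[
\overline Y_n\le(X')^*+(X'')^* .
\]
The square function is the same for all orders. By Lemma~\ref{L.square} and (\ref{bfs}), each summand is $\preceq W_n^*$.\done

Induction on $k$ gives the many-to-one formula
\begin{equation}\label{m21}
\EE\sum_{|v|=k}h(v)\,g(v)=\hE\,g(w_k),
\end{equation}
where $g(v)\ge0$ depends on the ancestral line of $v$ and on the families of its strict ancestors. Introduce the first passage line
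\[
\cL_x:=\{v:\ |v|\le n,\ Y(v)>x,\ Y(u)\le x\text{ for all }u<v\},
\]
and let $h(\cL_x)$ be its total weight. By (\ref{m21}),
\begin{equation}\label{piL}
\pi_n(x)=\EE\sum_{v\in\cL_x}\frac{h(v)}{Y(v)} .
\end{equation}

\begin{lemma}[\textbf{A lower tail estimate}]\label{L.jensen}
For $x>0$ we have $\pi_n(x)\le\PP(\overline Y_n>x)$.
\end{lemma}

\proof
Label individuals by words in the usual way. Fix a label $v$, condition on the families of its strict ancestors, and suppose that $v\in\cL_x$. Every other member of $\cL_x$ lies in the subtree rooted at some $u$ which is a sibling of $v$ or of an ancestor of $v$. These subtrees have their original laws, given the types of their roots.

A line of descent meets $\cL_x$ at most once. So, by (\ref{m21}) applied from $u$, the part of $\cL_x$ in the subtree of $u$ has expected weight at most $h(u)$. The conditional mean of $h(\cL_x)$ is therefore at most $Y(v)$. By Jensen's inequality,
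\[
\PP(\cL_x\ne\emptyset)=\sum_v\EE\Bigl\{\frac{h(v)}{h(\cL_x)};\,v\in\cL_x\Bigr\}
\ge\sum_v\EE\Bigl\{\frac{h(v)}{Y(v)};\,v\in\cL_x\Bigr\}.
\]
Now use (\ref{piL}).\done

\begin{proposition}[\textbf{An upper tail estimate}]\label{P.key}
For $\lambda>0$ and $0<\delta\le1$,
\[
\PP(W_n^*>5\lambda)\le6\delta\,\PP(W_n^*>\lambda)+2\pi_n(\delta\lambda).
\]
\end{proposition}

\proof
Put $x:=\delta\lambda$. If $x<1$, then $\pi_n(x)=1$, so assume $x\ge1$. Call $v$ \emph{low} if $Y\le x$ at $v$ and at all its ancestors. Siblings have the same value of $Y$. Hence the children of a low $v$ with $|v|<n$ are either all low or all in $\cL_x$.

\emph{Step 1: low individuals.} Explore in breadth-first order and set
\[
G_r:=\sum h(v),\qquad F_r:=\sum h(v)\bigl(2x-Y(v)\bigr),
\]
both sums being over the low members of the front. Then $0\le F_r\le2xG_r$, and $G^*\le2W_n^*$ by (\ref{bfs}). The two sums change only when a low individual $v$ is replaced. In that case $G$ changes by
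\[
d=H(v)\,\one\{Y(v)+H(v)-h(v)\le x\}-h(v).
\]
Since $h(v)\le Y(v)\le x$, we have $|d|\le x$. The conditional mean of $d$ is nonpositive. Whether or not the children are low, $F$ changes by
\[
\bigl(h(v)+d\bigr)\bigl(2x-Y(v)-d\bigr)-h(v)\bigl(2x-Y(v)\bigr)
=d\,\bigl(2x-Y(v)-h(v)\bigr)-d^2 ,
\]
and the factor multiplying $d$ is nonnegative. On the other hand, $((G-3\lambda)^+)^2$ changes by at most $2(G-3\lambda)^+d+d^2$. Consequently,
\[
\bigl((G_r-3\lambda)^+\bigr)^2+F_r,\qquad r\ge0,
\]
is a nonnegative supermartingale.

When $G$ first exceeds $2\lambda$, it is at most $3\lambda$, so the supermartingale is at most $6x\lambda=6\delta\lambda^2$. When $G$ exceeds $4\lambda$, the supermartingale exceeds $\lambda^2$. The maximal inequality gives
\begin{equation}\label{low}
\PP(G^*>4\lambda)\le6\delta\,\PP(G^*>2\lambda)\le6\delta\,\PP(W_n^*>\lambda).
\end{equation}

\emph{Step 2: the other individuals.} For $v\in\cL_x$, let $W_k(v):=h(v)$ if $k\le|v|$, and otherwise let $W_k(v)$ be the weight of the descendants of $v$ in generation $k$. Put $B_k:=\sum_{v\in\cL_x}W_k(v)$. Then $W_n^*\le G^*+B_n^*$.

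Given the families of all low individuals in generations before $n$, the process $B$ is a nonnegative martingale started from $h(\cL_x)$. Let $v^-$ denote the parent of $v$. Since $\cL_x$ is a union of whole families,
\[
\PP(B_n^*>\lambda)\le\EE\Bigl(1\wedge\frac{h(\cL_x)}{\lambda}\Bigr)
\le\EE\sum_{v\in\cL_x}\frac{h(v)}{H(v^-)\vee\lambda}.
\]
For $v\in\cL_x$ we have $Y(v)\le x+H(v^-)\le2\,(H(v^-)\vee\lambda)$. By (\ref{piL}), the right side is at most $2\pi_n(x)$. Together with (\ref{low}), this proves the claim.\done

\subsection{A left-continuous random walk}\label{SS.walk}

Let $\xi\ge0$ be integer-valued with $\EE\xi=1$ and $p_0=\PP(\xi=0)>0$, and let $f$ be its generating function. In this subsection and the next, constants and $O(1)$ terms depend only on $p_0$. Put
\[
\psi(v):=f(1-v)-1+v\quad(0\le v\le1),\qquad b(y):=\frac1{y\,\psi(1/y)}\quad(y\ge1).
\]
We have
\[
\frac{\psi(v)}v=1-\sum_{k\ge0}\PP(\xi>k)(1-v)^k,\qquad
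\frac{\psi(v)}{v^2}=\sum_{k\ge0}(1-v)^k\sum_{l>k}\PP(\xi>l).
\]
Hence $\psi$ is increasing and $\psi(v)/v^2$ is nonincreasing. Also, $b$ increases continuously from $1/p_0$ to $\infty$, and $b(y)/y$ is nonincreasing.

Let $\zeta$ be the random walk with steps distributed as $\xi-1$, absorbed at $0$. It starts from $1$, or from $z$ under $\PP_z$. Set
\[
R:=\sup_r\zeta_r,\qquad\nu_y:=\inf\{r:\zeta_r>y\},\qquad\Lambda(y):=\EE(R\wedge y).
\]
The exit formula in the next proof is classical; see \cite{Pa,BV}.

\begin{lemma}[\textbf{Truncated maximum}]\label{L.walk}
For $y\ge1$ and integers $z\ge1$,
\begin{equation}\label{Lambda}
\Lambda(y)=\log b(y)+O(1),\qquad
\EE_z(R\wedge y)\le z\Bigl(c+\log^+\frac{b(y)}{b(z)}\Bigr).
\end{equation}
\end{lemma}

\proof
Expand $1/(f(s)-s)=\sum_{k\ge1}a_ks^{k-1}$, and put $a_k=0$ for $k\le0$. Then $a_1=1/p_0$ and $a_k=\EE a_{k+1-\xi}$ for $k\ge1$. So, for an integer $y\ge2$, the process $a_{y-\zeta_r}$ is a bounded martingale until $\zeta$ leaves $(0,y)$. This gives $a_y\PP_z(R<y)=a_{y-z}$ for $1\le z<y$. Hence $a_y>0$ and, by Doob's inequality,
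\[
\PP(R\ge y)=1-a_{y-1}/a_y\le1/y .
\]
It follows that $a_y$ is nondecreasing, $a_y/y$ is nonincreasing, and $\Lambda(y)=\log a_y+O(1)$.

Now $b(y)$ is the mean of $a_k$ when $k$ is geometric on $\{1,2,\ldots\}$ with mean $y$. Since $a_y\one\{k\ge y\}\le a_k\le a_y(1+k/y)$, we get $a_y/\mathrm e\le b(y)\le2a_y$. This proves the first claim for integers. It extends to real $y$ by the monotonicity of $\Lambda$, $b$ and $b(y)/y$.

Started from $z$, the walk descends to $0$ through $z$ independent shifted copies of the walk started from $1$. If $R_1,\ldots,R_z$ are their maxima, then
\[
R\wedge y\le2z+\sum_{r\le z}(R_r\wedge y-z)^+ .
\]
Each summand has mean $(\Lambda(y)-\Lambda(z))^+$, and the second claim follows.\done

Define $y_i$ by $b(y_i)=2^i/p_0$ for $i\ge0$, and let
\[
I_i:=[y_i,y_{i+1}),\qquad\lambda_i:=\int_{I_i}\PP(R>y)\,dy .
\]
By Lemma~\ref{L.walk}, $\lambda_i\le c$ and, for $0\le i_0\le i_1$,
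\begin{equation}\label{blocks}
\sum_{i_0\le i<i_1}\lambda_i=(i_1-i_0)\log2+O(1).
\end{equation}

\subsection{On the coming generation}\label{SS.coming}

Consider a Crump-Mode-Jagers process whose ancestor is born at time $0$. Each individual has $\xi$ children, at ages $\eta_1,\ldots,\eta_\xi\in(0,\infty)$. These data are i.i.d.\ over individuals, with $\xi$ as above and otherwise arbitrary joint law. The intensity $\Gamma:=\EE\sum_r\delta_{\eta_r}$ is a probability measure. The number $T(t)$ of births in $[0,t]$ has mean
\[
U(t)=\sum_{r\ge0}\Gamma^{*r}[0,t]\in[1,\infty).
\]
Let $C(t)$ be the size of the \emph{coming generation} (cf.\ \cite{Ne}): the number of individuals born after time $t$ whose mothers are born by time $t$. Put $C(t):=1$ for $t<0$.

Reveal the data of the individuals in order of birth, breaking ties by a fixed rule. The number of individuals discovered but not yet treated is then the walk $\zeta$. Moreover, $T(t)$ is a stopping time and $C(t)=\zeta_{T(t)}$. At any finite stopping time, the untreated individuals start independent copies of the process at their respective birth times.

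For a stopping time $T$ with finite mean, Wald's identity gives $\EE\zeta_T=1$. In addition, for $0<v\le1$,
\begin{align}
\EE(1-v)^{\zeta_T}&=1-v+\psi(v)\,\EE\sum_{r<T,\ \zeta_r>0}(1-v)^{\zeta_r-1}\nonumber\\
&\le1-v+\psi(v)\,\EE T.\label{dynkin}
\end{align}

\begin{lemma}[\textbf{Three estimates}]\label{L.three}
For $y\ge1$ and $t\ge0$,
\begin{align}
\EE\{\zeta_{\nu_y};\ \nu_y\le T(t)\}&\le4\,U(t)/b(y),\label{early}\\
\EE\{C(t);\ C(t)\le y\}&\le2\bigl(b(y)/U(t)\bigr)^{1/2}.\label{small}
\end{align}
If $C_1,\ldots,C_z$ are independent copies of $C$, $l\ge0$, and $l_1,\ldots,l_z\le l$, then
\begin{equation}\label{drop}
\EE\Bigl(\Bigl(1-\frac1z\sum_{r\le z}C_r(l_r)\Bigr)^{\!+}\,\Bigr)^2\le c\,\frac{U(l)}{b(z)} .
\end{equation}
\end{lemma}

\proof
Put $v=1/y$ and $\chi(z):=(1-v)^z-1+vz$, which is nonnegative for integers $z\ge0$. The ratio $\chi(z)/(vz)$ is nondecreasing in $v$. For integers $z>y$ it is thus at least $(1-1/z)^z\ge1/4$. By (\ref{dynkin}), $\EE\chi(\zeta_{\nu_y\wedge T(t)})\le\psi(v)U(t)$, and (\ref{early}) follows.

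Next let $q(t):=1-\EE(1-v)^{C(t)}$. This function equals $v$ for $t<0$, and it is nonincreasing by the equality in (\ref{dynkin}). For $t\ge0$, the branching property gives
\[
q(t)=\int q(t-s)\,\Gamma(ds)-D(t),\qquad
D(t):=\EE\Bigl(\prod_{r\le\xi}(1-q_r)-1+\sum_{r\le\xi}q_r\Bigr),
\]
where $q_r:=q(t-\eta_r)\ge q(t)$. The expression defining $D$ is nondecreasing in each $q_r$, so $D(t)\ge\psi(q(t))$. Iterating the renewal equation for $v-q$, we find
\[
v\ge v-q(t)\ge\int_{[0,t]}D(t-s)\,U(ds)\ge U(t)\,\psi(q(t))\ge U(t)\,\psi(v)\,\frac{q(t)^2}{v^2}.
\]
Thus $q(t)/v\le(b(y)/U(t))^{1/2}$. Since $1-(1-v)^z\ge vz/2$ for $0\le z\le y$, we obtain (\ref{small}).

Finally, $\Delta:=1-z^{-1}\sum_rC_r(l_r)$ has mean zero. Taking $1-v=\mathrm e^{-1/z}$ in (\ref{dynkin}) gives
\[
\EE\,\mathrm e^{\Delta}\le\bigl(1+\mathrm e\,U(l)\psi(1/z)\bigr)^z\le\exp\bigl(\mathrm e\,U(l)/b(z)\bigr).
\]
As $(\Delta^+)^2\le2(\mathrm e^\Delta-1-\Delta)$, this proves (\ref{drop}) when $U(l)\le b(z)$. Otherwise use $\Delta^+\le1$.\done

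Let $R(t):=\sup_{r\ge T(t)}\zeta_r$. By the strong Markov property, (\ref{Lambda}) and (\ref{small}),
\begin{align}
&\EE\{R(t)\wedge y;\ C(t)\le y\}\nonumber\\
&\quad\le c\,\EE\{C(t);\,C(t)\le y\}+\int_0^\infty\!\EE\bigl\{C(t);\ C(t)\ge1,\ b(C(t))\le\mathrm e^{-r}b(y)\bigr\}\,dr\nonumber\\
&\quad\le c\,\bigl(b(y)/U(t)\bigr)^{1/2}.\label{late}
\end{align}

\begin{lemma}[\textbf{Maximum over a time interval}]\label{L.up}
For $0\le s\le t$,
\[
\EE\sup_{s\le u\le t}C(u)\le\log\frac{U(t)}{U(s)}+c .
\]
\end{lemma}

\proof
Let $i_0=\lfloor\log_2U(s)\rfloor$ and $i_1=\lfloor\log_2U(t)\rfloor$. We integrate the tail of the supremum over three ranges.

The range $[0,y_{i_0})$ contributes at most $\EE(R(s)\wedge y_{i_0})$. This is at most $c$, by (\ref{late}) and $y\,\PP(C(s)>y)\le1$. The range $[y_{i_0},y_{i_1})$ contributes at most $\log(U(t)/U(s))+c$, by (\ref{blocks}).

For $i\ge i_1$ put $\nu=\nu_{y_i}$. By the strong Markov property, (\ref{Lambda}) and (\ref{early}), the interval $I_i$ contributes at most
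\[
\EE\{R\wedge y_{i+1};\ \nu\le T(t)\}\le c\,\EE\{\zeta_\nu;\ \nu\le T(t)\}\le c\,2^{-i}U(t).
\]
The sum of these terms is bounded.\done

\begin{lemma}[\textbf{High levels persist}]\label{L.down}
Let $t,l\ge0$. For $0\le s\le t$ let $\mu_s$ be a probability measure on $[s,s+l]$, depending measurably on $s$. Put $A:=\sup_{0\le s\le t}\int C\,d\mu_s$. Then, for all $i\ge0$,
\[
\int_{I_i}\PP(A>y)\,dy\ge\lambda_i-c\Bigl(\frac{U(l)}{2^i}\Bigr)^{1/3}-c\Bigl(\frac{2^i}{U(t)}\Bigr)^{1/2}.
\]
\end{lemma}

\proof
Set $\delta:=(2^{-i}U(l))^{1/3}$. Since $\lambda_i\le c$, we may assume $\delta\le1/2$. Fix $y\in I_i$ and condition on the first $\nu_y$ steps, on the event $\{\nu_y\le T(t)\}$. The individual treated last was born at some time $s\le t$. There are $z>y$ untreated individuals, with birth times $s_r\ge s$, and
\[
C(u)=\sum_{r\le z}C_r(u-s_r),\qquad u\ge s .
\]
By (\ref{drop}) and the inequalities of Jensen and Markov, the conditional probability that $\int C\,d\mu_s<(1-\delta)z$ is at most $c\,\delta^{-2}2^{-i}U(l)=c\,\delta$. Hence
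\[
\PP\bigl(A>(1-\delta)y\bigr)\ge(1-c\delta)\,\PP(R>y)-\PP\bigl(T(t)<\nu_y<\infty\bigr).
\]

Integrate over $I_i$. The last event implies $C(t)\le y_{i+1}$ and $R(t)>y$. By (\ref{late}), its probability has integral at most $c\,(2^i/U(t))^{1/2}$. Finally, $\PP(A>y)\le\PP(R>y)\le1/y$ and $\lambda_i\le c$. A change of variable therefore shows that the left side has integral at most $\int_{I_i}\PP(A>y)\,dy+c\,\delta$.\done

\begin{lemma}[\textbf{Continuity in mean}]\label{L.cont}
For $t,l\ge0$,
\[
\EE|C(t+l)-C(t)|\le c\,\bigl(U(l)/U(t)\bigr)^{1/4}.
\]
\end{lemma}

\proof
The left side equals $2\,\EE(C(t)-C(t+l))^+$. Use (\ref{small}) on $\{C(t)\le y\}$, and use (\ref{drop}) conditionally on the complement. This gives the bound
\[
c\,\bigl(b(y)/U(t)\bigr)^{1/2}+c\,\bigl(U(l)/b(y)\bigr)^{1/2}.
\]
Choose $y$ with $b(y)=(U(l)U(t))^{1/2}/p_0$.\done

\section{Proof of the main results}\label{S.proofs}

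\subsection{Proof of Theorem~\ref{T2}}

The function $\pi_n$ is nonincreasing and right-continuous. It equals $1$ on $(0,1)$, and $\pi_n(x)\le1/x$. Hence there is a finite random variable $V_n$ with $\PP(V_n>x)=\pi_n(x)$, and $\EE\Phi(V_n)=\int\pi_n\,d\Phi$.\medskip

\noindent\textbf{(a)} Let $n<\infty$. Lemmas~\ref{L.jensen} and~\ref{L.dfs} give $V_n\preceq\overline Y_n\preceq W_n^*$. Proposition~\ref{P.key} and Lemma~\ref{L.good} give $W_n^*\preceq V_n$. The constants do not depend on $n$, so the case $n=\infty$ follows by monotone convergence.\medskip

\noindent\textbf{(b)} Define $p$ by $2^p=2D$, and let $\Phi_x(y):=1\wedge(y/x)^p$. These functions are $2D$-moderate, and
\[
\pi_n(x)\le\EE\Phi_x(V_n)\le\sum_{i\ge0}2^{-ip}\,\pi_n(2^{-i-1}x)\le2D\,\pi_n(x).
\]
By (a), there is $c_1=c_1(D)$ such that
\[
c_1^{-1}\pi_n(x)\le\EE\Phi_x(W_n^*)\le c_1\pi_n(x).
\]
The upper bound for the tail follows at once. Moreover, $\Phi_{2^ix}(y)\le\one\{y>x\}+(2D)^{-i}\Phi_x(y)$, so
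\[
c_1^{-1}D^{-i}\pi_n(x)\le\PP(W_n^*>x)+c_1(2D)^{-i}\pi_n(x).
\]
Fixing $i$ with $2^i\ge2c_1^2$ gives the lower bound.\done

\subsection{Proof of Theorem~\ref{T1}}

For $Y_{k-1}^*\le x<Y_k^*$ we have $\tau_x=k$ and $Y_{\tau_x}=Y_k^*$. Therefore
\[
\int_0^\infty\pi_n(x)\,dx=1+\sum_{k=1}^n\hE\,\frac{Y_k^*-Y_{k-1}^*}{Y_k^*}=J_n .
\]
The first claim is now Theorem~\ref{T2}(a) with $\Phi(x)=x$. The second follows by applying the first to the $j$-skeleton and using Lemma~\ref{L.skel}.\done

\subsection{Proof of Theorem~\ref{T3}}

Here constants may depend on the process. We use the classical embedding of the individuals of a single type (cf.\ \cite{Do}). For an individual of type $o$, regard its generation as its birth time, and its nearest strict ancestor of type $o$ as its mother. This defines a Crump-Mode-Jagers process.

By (\ref{m21}), its intensity $\Gamma$ is the law of $\rho$, so $\EE\xi=1$. Also $p_0>0$, because extinction is possible. Thus Subsection~\ref{SS.coming} applies, and the elementary renewal theorem gives
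\begin{equation}\label{linear}
c^{-1}(t+1)\le U(t)\le t+1 .
\end{equation}
For integers $k\ge0$ we have $C(k)=\sum_{|v|=k}N(v)$. By (\ref{m21}), the conditional mean of $N(v)$ given $\cF_k$ is at most $h(v)$. Since $\EE C(k)=1=\EE W_k$, equality holds a.s., and
\begin{equation}\label{cond}
W_k=\EE\{C(k)\mid\cF_k\}.
\end{equation}
Write $L:=\log(m/j)$, so that $L\to\infty$.\medskip

\noindent\textbf{(a)} We first show that
\begin{equation}\label{close}
\EE|W_k-C(k)|\to0\quad\text{as }\ k\to\infty .
\end{equation}
Fix an integer $l\le k$. Let $C'$ count those members of the coming generation at time $k-l$ who are born by time $k$. By (\ref{m21}), $\EE(C(k-l)-C')$ is the probability that the spine avoids the type $o$ during $(k-l,k]$. Decomposing at the last visit to $o$ bounds this by $\sum_{r\ge l}\hP(\rho>r)$. Since $C'$ is $\cF_k$-measurable, (\ref{cond}) gives
\[
\EE|W_k-C(k)|\le2\,\EE|C(k)-C'|\le2\,\EE|C(k)-C(k-l)|+2\sum_{r\ge l}\hP(\rho>r).
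\]
Let $k\to\infty$, using Lemma~\ref{L.cont}, and then let $l\to\infty$. This proves (\ref{close}).

Now fix $\varepsilon\in(0,1)$ and take the grid
\[
\cT:=\bigl\{\lceil(1+\varepsilon)^r\rceil:\ r=0,1,\ldots\bigr\}\cap[jL,\,m/2].
\]
For large $m$ it has at most $cL/\varepsilon$ points, all in $[0,m-j]$. By (\ref{close}), (\ref{linear}) and Lemma~\ref{L.cont}, $\EE|S_k(j)/j-C(k)|\to0$ uniformly in $k\ge jL$. Summing these errors over the grid, we get
\begin{equation}\label{grid}
j^{-1}\EE M_m(j)\ge\EE\max_{k\in\cT}C(k)-o(L).
\end{equation}

Consider the integers $i$ with $jL/\varepsilon\le2^i\le\varepsilon m/10$. Their number is $(1+o(1))L/\log2$. For each of them apply Lemma~\ref{L.down} with
\[
t=\varepsilon^{-1/2}2^i,\qquad l=4\varepsilon^{1/2}2^i,
\]
and with $\mu_s$ the unit mass at the first point of $\cT$ not smaller than $s$. This is allowed: for $s\le t$,
\[
(1+\varepsilon)(s\vee jL)+1\le s+l\le m/2,
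\]
so that point exists and lies in $[s,s+l]$. In view of (\ref{linear}),
\[
\int_{I_i}\PP\Bigl(\max_{k\in\cT}C(k)>y\Bigr)dy\ge\lambda_i-c\,\varepsilon^{1/6}.
\]
Sum over $i$ and use (\ref{blocks}) and (\ref{grid}). The result is
\[
j^{-1}\EE M_m(j)\ge\bigl(1-c\,\varepsilon^{1/6}-o(1)\bigr)L .
\]
Since $c$ does not depend on $\varepsilon$, part (a) follows.\medskip

\noindent\textbf{(b)} Given $\cF_k$, the variables $N(v)$, $|v|=k$, are independent with means $h(v)$. Split each of them according to whether $N(v)\le ah(v)$, and bound the variance of the truncated part by $ah(v)^2$. This gives
\[
\EE\bigl\{|C(k)-W_k|\bigm|\cF_k\bigr\}\le2\epsilon(a)W_k+\bigl(a\,W_k\sup h\bigr)^{1/2},
\]
where $\epsilon(a)\to0$ as $a\to\infty$, by uniform integrability. So for each $\delta\in(0,1)$ there is $y(\delta)$ such that
\[
\PP\bigl\{C(k)\ge(1-\delta)W_k\bigm|\cF_k\bigr\}\ge1-\delta\quad\text{on }\ \{W_k>y(\delta)\}.
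\]
For $y\ge y(\delta)$, apply this at the first $k\ge j$ with $W_k>y$:
\[
(1-\delta)\,\PP\Bigl(\max_{j\le k\le m}W_k>y\Bigr)\le\PP\Bigl(\max_{j\le k\le m}C(k)>(1-\delta)y\Bigr).
\]
Integration, Lemma~\ref{L.up} and (\ref{linear}) yield
\[
\EE\max_{j\le k\le m}W_k\le y(\delta)+(1-\delta)^{-2}(L+c).
\]
Finally, $M_m(j)\le S_0(2j)+j\max_{j\le k\le m}W_k$ and $\EE S_0(2j)=2j$. Let $m\to\infty$ and then $\delta\downarrow0$, and combine with (a).\done

\begin{remark}[\textbf{Polynomial growth}]\label{R}
\rm Under the hypotheses of Theorem~\ref{T3}(a), $\EE W_n^*$ can exceed any given power of $n$ below the first. Fix $\gamma>1$ and let $h\equiv1$. The types are $o$ and pairs $(\ell,i)$ with $1\le i<\ell$, and we identify $(\ell,\ell)$ with $o$. An individual of type $(\ell,i-1)$ has $2^{\ell^2+i}$ children of type $(\ell,i)$ with probability $2^{-\ell^2-i}$, and otherwise none. An individual of type $o$ draws $\ell\ge1$ with probability proportional to $\ell^{-1-\gamma}$, and then follows this rule with $i=1$.

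The return time $\rho$ has the law of $\ell$, so $\hE\rho<\infty$. With probability bounded away from $0$, the longest excursion of the spine completed by time $n$ has length $\ell\ge n^{1/\gamma}$. At the start of the first excursion of this length, $Y\le1+n2^{\ell^2-\ell}\le2^{\ell^2}$ for large $n$. Then $Y$ at least doubles at each of the next $\ell$ steps. Theorem~\ref{T1} gives $\EE W_n^*\ge c\,n^{1/\gamma}$.\hfill$\Diamond$
\end{remark}

\subsection{Proof of Theorem~\ref{T4}}

Regard the death of a particle as the birth of an individual in the sense of Subsection~\ref{SS.coming}. The ages $\eta_r$ are then i.i.d.\ with law $\Gamma$, and
\[
Z(t)=C(t-\eta),
\]
where the lifetime $\eta$ of the initial particle is independent of $C$. We use two standard facts: $U(2t)\le2U(t)$, and $\PP(\eta>t)\le1/U(t)$. The second follows from $\Gamma^{*r}[0,t]\le(\Gamma[0,t])^r$. Together they imply
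\begin{equation}\label{delay}
\PP(\eta>t/2)\,\log U(t)\le c,\qquad t\ge0 .
\end{equation}
Let $A$ be the supremum of averages in the theorem. We allow $j=0$, reading an average over $[s,s]$ as the value at $s$. Since $U(0)=1$, this covers both claims.

The windows starting before time $j$ contribute at most $2$ to $\EE A$. For the others, apply Lemma~\ref{L.up} conditionally on $\eta$:
\[
\EE A\le c+\EE\log\frac{U(m)}{U((j-\eta)^+)}\le c+\log\frac{U(m)}{U(j)} .
\]
In the last step we used $U(j)\le2U(j/2)$ on $\{\eta\le j/2\}$, and (\ref{delay}) on the complement.

For the lower bound we may assume $m>4j$, since otherwise $U(m)\le4U(j)$. Apply Lemma~\ref{L.down} with $t=m/4$, $l=j$, and $\mu_s$ uniform on $[s,s+j]$. Call the resulting supremum $A'$. Sum over all $i$ with $U(j)\le2^i\le U(m/4)$. Both error terms form bounded geometric sums, so (\ref{blocks}) gives
\[
\EE A'\ge\log\frac{U(m)}{U(j)}-c .
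\]
On the event $\{\eta\le m/2\}$, which is independent of $A'$, we have $A\ge A'$. By (\ref{delay}), the same lower bound holds for $\EE A$ with a larger constant.\done

\end{document}
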